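\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathrm T}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\uK}{\underline K}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Uniqueness of homomorphisms]{A short proof of uniqueness for homomorphisms into simple $\cZ$-stable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital separable amenable C*-algebra satisfying the Universal Coefficient Theorem, and let $B$ be a unital separable simple $\cZ$-stable C*-algebra which has a tracial state and on which all $2$-quasitraces are traces. We give a short proof that unital monomorphisms $\phi,\psi:A\to B$ are approximately unitarily equivalent exactly when
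$$
[\phi]=[\psi]\ \text{in}\ KL(A,B),\quad \phi_\sharp=\psi_\sharp\quad\text{and}\quad \phi^\ddag=\psi^\ddag .
$$
This contains the uniqueness theorem of Lin and Niu for targets of rational tracial rank at most one, including the case of non-simple rationally AH domains. A convexity argument makes the two maps agree modulo the trace-kernel ideal. An explicit formula then removes the auxiliary summand from the stable uniqueness theorem of Dadarlat and Eilers.
\end{abstract}

\maketitle

\section{Introduction}

A unitary matrix is determined up to conjugacy by the traces of its powers. In other words, the trace classifies unital homomorphisms from $C(\mathbb T)$ into a matrix algebra. For embeddings of $C(X)$ into the Calkin algebra there is no trace, and Brown, Douglas and Fillmore \cite{BDF} showed that $K$-homology takes its place. When the target is a simple stably finite C*-algebra, both kinds of information are needed, together with a determinant.

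More precisely, a unital homomorphism $\phi:A\to B$ has a class $[\phi]\in KL(A,B)$, an action $\phi_\sharp$ on affine functions on traces, and an action $\phi^\ddag$ on unitaries modulo the closed commutator subgroup. Lin \cite{LinAH} proved that these data determine a monomorphism up to approximate unitary equivalence when $A$ is an AH-algebra and $B$ is simple with tracial rank at most one.

Lin and Niu \cite[Corollary 5.4 and Theorem 5.8]{LN} extended this to simple $\cZ$-stable algebras $B$ which have tracial rank at most one only after tensoring with a UHF-algebra, and to $\cZ$-stable domains which become AH-algebras in the same way. Matui \cite{Matui} independently treated targets of rational tracial rank zero, and Gong, Lin and Niu \cite{GLN} later went further. The proof in \cite{LN} follows Winter's method \cite{Winter}. It solves the problem over two UHF-algebras and joins the two solutions by a path, which requires homotopy lemmas and the construction of almost commuting unitaries with prescribed Bott maps and determinants.

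A second approach is due to Schafhauser \cite{Sch} and to Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}, whose Theorem B allows all unital separable amenable domains satisfying the Universal Coefficient Theorem (UCT) when $B$ is amenable. It uses the trace-kernel extension
$$
0\to J\to B_\omega\to B^\omega\to 0 .
$$
Maps into $B^\omega$ are classified by means of complemented partitions of unity \cite{CETWW,CETW,TC}. To compare two lifts, one passes to a separable stable subalgebra of $J$, verifies the corona factorization property, adjusts the maps so that the Elliott--Kucerovsky theorem \cite{EK} makes them absorbing, and applies a $KL$-uniqueness theorem resting on $K_1$-injectivity. Szab\'o \cite{Sz} has recently proved the last of these in full generality. For recent versions of the method, see \cite{HW,ELN}.

In this paper we prove the theorem of Lin and Niu (Corollary \ref{LNthm}) from the more general Theorem \ref{main}. We keep the outline of \cite{Sch,CGSTW}, but use none of the tools just listed, and no uniqueness theorem for targets of tracial rank at most one. Two elementary arguments replace them.

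The first is an averaging lemma. If for each trace some unitary has small mean square error, then the Hahn--Banach theorem gives one convex combination of errors which is small for all traces. A path of unitaries in $B\otimes C[0,1]\subset B\otimes\cZ$ realizes this combination. This gives both uniqueness modulo $J$ and the $K$-theory of $B^\omega$.

The second is a compression lemma. Stable uniqueness provides a unitary $u$, equal to $1$ modulo $J$, which almost conjugates $\phi\oplus\theta$ to $\psi\oplus\theta$ for some auxiliary representation $\theta$. Only a tracially negligible part of $\theta$ meets $u-1$. By strict comparison there is a copy of this part inside $\psi$, in a place where $\phi$ and $\psi$ already agree. If the row $S$ implements the copy, then
$$
1+S(u-1)S^*
$$
almost conjugates $\phi$ to $\psi$.

Several ingredients are borrowed. Convexity followed by a central partition is also an idea in the construction of complemented partitions of unity \cite{CETWW,TC}; we apply it directly to the unitaries. The conclusions of Lemma \ref{Kquot} and Section \ref{secrel} are, for amenable $B$, contained in the computations of \cite{CGSTW}. Lemmas \ref{pure} and \ref{cp} are a variant of the excision argument of Kirchberg and of Matui and Sato \cite{MS}. Housing an auxiliary summand in a tracially large part of a map is a basic idea of Lin's work, and quasicentral approximate units also drive the proof in \cite{Sz}. We have not found the argument of Lemma \ref{compress} in the literature.

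The substantial results that we quote are Connes' theorem, R{\o}rdam's strict comparison theorem, and stable uniqueness in $KK$-theory. All of them predate \cite{LN}, and they are stated in Section 2. We do not consider the separate question, studied in Section 6 of \cite{LN}, of which invariants are realized by homomorphisms.

\section{Preliminaries}

\begin{NN}
Let $B$ be a unital C*-algebra. We write $\tr(B)$ for its tracial states, and extend each of them to $M_m(B)$ without normalizing. The pairing with $K_0$ is $\rho_B:K_0(B)\to\aff(\tr(B))$. For $\tau\in\tr(B)$, put $N_\tau=\pi_\tau(B)''$, and denote the normal extension of $\tau$ by $\tau$ again. As usual $|x|=(x^*x)^{1/2}$, and $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\geq0$.

The closed commutator subgroup of the unitary group $U(B)$ is $CU(B)$. Put $U_\infty(B)=\bigcup_mU(M_m(B))$ and $CU_\infty(B)=\bigcup_mCU(M_m(B))$. A unital homomorphism $\phi:A\to B$ induces maps
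$$
\phi_\sharp:\aff(\tr(A))\to\aff(\tr(B)),\qquad
\phi^\ddag:U_\infty(A)/CU_\infty(A)\to U_\infty(B)/CU_\infty(B).
$$
Thus $\phi_\sharp=\psi_\sharp$ means that $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in\tr(B)$.

Total $K$-theory $\uK(A)$ is the direct sum of the groups $K_i(A)$ and $K_i(A;\Z/k\Z)$, for $i=0,1$ and $k\ge2$. If $A$ is separable and satisfies the UCT, then $[\phi]=[\psi]$ in $KL(A,B)$ if and only if $\phi$ and $\psi$ induce the same map on $\uK(A)$ \cite{DL}.
\end{NN}

\begin{defn}\label{classB}
Let $\cB$ be the class of unital separable simple $\cZ$-stable C*-algebras $B$ such that $\tr(B)\ne\emptyset$ and every $2$-quasitrace on $B$ is a trace. It is closed under passing to matrix algebras. We use three facts about $B\in\cB$.
\begin{enumerate}
\item[(Z1)] $\cZ$ contains a unital copy of $C[0,1]$ on which its unique tracial state $\tau_\cZ$ is Lebesgue measure \cite[Section 2]{R04}. The tracial states of $B\otimes\cZ$ are the states $\tau\otimes\tau_\cZ$ with $\tau\in\tr(B)$.
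\item[(Z2)] There are isomorphisms $\alpha_n:B\otimes\cZ\to B$ with $\alpha_n(b\otimes1)\to b$ for all $b\in B$. Indeed, $\cZ\cong\cZ\otimes\cZ$, and unital endomorphisms of $\cZ$ are approximately inner \cite{JS}.
\item[(Z3)] (Strict comparison; \cite[Section 4]{R04} and \cite[Proposition 2.4]{R92}.) Let $a,b\in M_m(B)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in\tr(B)$. Then for each $\eta>0$ there is $t\in M_m(B)$ with $t^*t=(a-\eta)_+$ and $tt^*\in\overline{bM_m(B)b}$. If $a$ and $b$ are projections, then $a$ is equivalent to a subprojection of $b$.
\end{enumerate}
\end{defn}

\begin{defn}
Fix a free ultrafilter $\omega$ on $\mathbb N$, and regard $B$ as the constant sequences in its norm ultrapower $B_\omega$. Each sequence $(\tau_n)$ in $\tr(B)$ gives a \emph{limit trace} $(x_n)\mapsto\lim_\omega\tau_n(x_n)$. Let $\tr_\omega$ be the set of limit traces. Put
$$
J=\{(x_n)\in B_\omega:\ \lim_\omega\max_{\tau\in\tr(B)}\tau(x_n^*x_n)=0\},\qquad B^\omega=B_\omega/J .
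$$
Limit traces vanish on the ideal $J$. For a self-adjoint matrix $x$ over $B_\omega$ or $B^\omega$, let $\hat x\in\ell^\infty(\tr_\omega)$ be the function $\tau\mapsto\tau(x)$. This defines homomorphisms, both written $\rho$, from $K_0(B_\omega)$ and $K_0(B^\omega)$ to $\ell^\infty(\tr_\omega)$.
\end{defn}

\begin{NN}\label{det}
The de la Harpe--Skandalis determinant \cite{HS} is the homomorphism
$$
\Delta:\{u\in U_\infty(B_\omega):[u]=0\text{ in }K_1(B_\omega)\}\to\ell^\infty(\tr_\omega)/\rho(K_0(B_\omega))
$$
which sends $e^{2\pi ih}$ to the class of $\hat h$. No closure is taken in the quotient. It vanishes on commutators of elements of $U_\infty(B_\omega)$, since after stabilization the commutator of $u$ and $v$ is that of $u\oplus u^*\oplus1$ and $v\oplus1\oplus v^*$. In the same way $B$ has a determinant with values in $\aff(\tr(B))/\rho_B(K_0(B))$.
\end{NN}

The following is a standard consequence of Connes' theorem \cite{Connes}.

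\begin{thm}[Proposition 2.1 of \cite{CGNN}; see also \cite{CETW}]\label{connes}
Let $A$ be a unital separable amenable C*-algebra and $N$ a finite von Neumann algebra. If unital homomorphisms $\phi,\psi:A\to N$ agree under every tracial state of $N$, then there is a net of unitaries $v_i\in N$ with $v_i\phi(a)v_i^*\to\psi(a)$ in the strong* topology for all $a\in A$.
\end{thm}

\begin{NN}\label{rel}
Let $I$ be an ideal in a unital C*-algebra $D$, and let $\phi,\psi:A\to D$ be unital homomorphisms which agree modulo $I$. The algebra $\{(a,d)\in A\oplus D:d-\psi(a)\in I\}$ is an extension of $A$ by $I$, and it is split by both $\mathrm{id}\oplus\phi$ and $\mathrm{id}\oplus\psi$. Subtracting the maps induced by these splittings gives the \emph{relative class}
$$
[\phi,\psi]_*:\uK(A)\to\uK(I).
$$
It is natural in $(D,I)$, and its composition with $\uK(I)\to\uK(D)$ is $\phi_*-\psi_*$. On $K_1(A)$ it sends $[u]$ to $[\phi(u)\psi(u)^*]$. In the separable case it is the map induced by the class of the Cuntz pair $(\phi,\psi)$ in $KK(A,I)$.
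\end{NN}

Next is Dadarlat's form of the stable uniqueness theorem of Dadarlat--Eilers \cite{DE} and Lin \cite{Lin02}. It involves no traces and no regularity assumption.

\begin{thm}[Theorems 3.3 and 4.1 of \cite{Dad}]\label{stable}
In the setting of \ref{rel}, suppose that $A$ and $D$ are separable, that $A$ satisfies the UCT, and that $[\phi,\psi]_*=0$. Then there is a homomorphism $\theta:A\to M(I\otimes\cK)$, not necessarily unital, with the following property. For every finite $\cF\subset A$ and every $\ep>0$ there is a unitary $u\in1+\cK(I\oplus\ell^2(I))$ such that
\begin{equation}\label{su}
\|u(\phi(a)\oplus\theta(a))-(\psi(a)\oplus\theta(a))u\|<\ep\quad\text{for all }a\in\cF .
\end{equation}
\end{thm}

Here $\phi$ and $\psi$ act on the Hilbert module $I$ by left multiplication, and $\cK(I\oplus\ell^2(I))$ is the completion of $\bigcup_mM_{1+m}(I)$. In terms of \cite{Dad}, Theorem 4.1 puts the class of the pair in the closure of zero in $KK(A,I)$, and Theorem 3.3, for a constant sequence of pairs, supplies the unitaries.

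\section{Averaging lemma}

Throughout Sections 3 to 5, $B$ belongs to $\cB$, and $A$ is a unital separable amenable C*-algebra. As $B$ is simple, we may regard it as a subalgebra of each $N_\tau$.

\begin{lem}\label{average}
Let $x_j,y_j,z_j\in B$ $(1\le j\le r)$ and $\ep>0$, and put
$$
f(v)=\sum_{j=1}^r|vx_j-y_jv-z_j|^2 .
$$
Suppose that for each $\tau\in\tr(B)$ there is a unitary $v\in N_\tau$ with $\tau(f(v))<\ep$. Then there is a self-adjoint $h\in B$ with $\|h\|\le\pi$ such that $\tau(f(e^{ih}))<\ep$ for all $\tau\in\tr(B)$.
\end{lem}

\begin{proof}
Let $\Omega=\{h\in B_{sa}:\|h\|\le\pi\}$ and $g_h(\tau)=\tau(f(e^{ih}))$. A unitary in $N_\tau$ has a logarithm of norm at most $\pi$. So, by Kaplansky's density theorem, for each $\tau$ there is $h\in\Omega$ with $g_h(\tau)<\ep$.

Some convex combination $\sum_ls_lg_{h_l}$ is less than $\ep$ everywhere. Otherwise the Hahn--Banach theorem separates the convex hull of the $g_h$ from the open convex set $\{g\in C(\tr(B),\mathbb R):\max g<\ep\}$. The separating functional is bounded above on the latter set, so after scaling it is a probability measure. Its barycentre $\tau$ satisfies $g_h(\tau)\ge\ep$ for all $h\in\Omega$, a contradiction.

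Divide $[0,1]$ into intervals of lengths $s_l$. As $\Omega$ is convex, there is a continuous $H:[0,1]\to\Omega$ which equals $h_l$ on all but an arbitrarily small part of the $l$-th interval. The functions $g_h$ are uniformly bounded, so we can arrange that
$$
\max_{\tau\in\tr(B)}\int_0^1\tau(f(e^{iH(s)}))\,ds<\ep .
$$
By (Z1), $H$ is an element of $B\otimes\cZ$, and these integrals are the values of the tracial states of $B\otimes\cZ$ at $f(e^{iH})$. With $\alpha_n$ as in (Z2), we have $\|f(e^{i\alpha_n(H)})-\alpha_n(f(e^{iH}))\|\to0$. Take $h=\alpha_n(H)$ for large $n$.
\end{proof}

\begin{cor}\label{modJ}
If $\phi,\psi:A\to B$ are unital homomorphisms with $\phi_\sharp=\psi_\sharp$, then there is a unitary $W\in B_\omega$ such that $W\phi(a)W^*-\psi(a)\in J$ for all $a\in A$.
\end{cor}

\begin{proof}
Let $(a_j)$ be dense in $A$. Tracial states of $N_\tau$ restrict to tracial states of $B$. Hence Theorem \ref{connes} verifies the hypothesis of Lemma \ref{average} for $x_j=\phi(a_j)$, $y_j=\psi(a_j)$, $z_j=0$ $(j\le n)$ and $\ep=1/n$. If $h_n$ is the resulting element, take $W=(e^{ih_n})$.
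\end{proof}

\begin{lem}\label{Kquot}
We have $K_1(B^\omega)=0$, the map $\rho$ is injective on $K_0(B^\omega)$, and $K_0(B^\omega)$ is divisible. Consequently $K_*(B^\omega;\Z/k\Z)=0$ for all $k\ge2$.
\end{lem}

\begin{proof}
Since $M_m(B)\in\cB$, it is enough to consider unitaries and projections in $B^\omega$ itself.

Lift a unitary of $B^\omega$ to contractions $w_n\in B$. Then $\delta_n=\max_\tau\tau(1-w_n^*w_n)$ tends to $0$ along $\omega$. In the finite algebra $N_\tau$ we can write $w_n=v|w_n|$ with $v$ unitary, and then $\tau(|v-w_n|^2)=\tau((1-|w_n|)^2)\le\delta_n$. Apply Lemma \ref{average} with $f(v)=|v-w_n|^2$ and $\ep=\delta_n+1/n$. It shows that our unitary is an exponential. So $K_1(B^\omega)=0$.

Let $p,q\in B^\omega$ be projections with $\hat p=\hat q$, and lift them to positive contractions $p_n,q_n$. Now put
$$
\delta_n=\max_{\tau\in\tr(B)}\max\{\tau(p_n-p_n^2),\ \tau(q_n-q_n^2),\ |\tau(p_n-q_n)|\},
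$$
which again tends to $0$ along $\omega$. Fix $n$ and $\tau$, and let $P,Q\in N_\tau$ be the spectral projections of $p_n,q_n$ for $[1/2,1]$. Then $|P-p_n|\le2(p_n-p_n^2)$, and similarly for $Q$. Hence $|\sigma(P-Q)|\le5\delta_n$ for every tracial state $\sigma$ of $N_\tau$. The comparison theorem gives a central projection $z$ and a unitary $v$ in $N_\tau$ with $zvPv^*\le zQ$ and $(1-z)vPv^*\ge(1-z)Q$. Therefore
$$
\tau(|vPv^*-Q|)=\tau(z(Q-P))+\tau((1-z)(P-Q))\le5\delta_n ,
$$
and so $\tau(|vp_n-q_nv|^2)\le\tau(|vp_nv^*-q_n|)\le9\delta_n$. By Lemma \ref{average}, $p$ and $q$ are unitarily equivalent. So $\rho$ is injective.

Finally, let $k\geq2$. Choose positive contractions $g_n\in C[0,1]\subset\cZ$ converging in $L^1$ to the indicator function of $[0,1/k]$. By (Z2), choose isomorphisms $\beta_n:B\otimes\cZ\to B$ with $\|\beta_n(p_n\otimes1)-p_n\|<1/n$. By (Z1), the sequence $(\beta_n(p_n\otimes g_n))$ represents a projection $p'\in B^\omega$ with $k\widehat{p'}=\hat p$. Hence $k[p']=[p]$.

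Multiplication by $k$ is thus bijective on $K_*(B^\omega)$, and the last assertion follows from the Bockstein sequence.
\end{proof}

\section{The relative class}\label{secrel}

\begin{lem}\label{CU}
If $c\in CU(M_m(B))$, then $\Delta(c)=0$.
\end{lem}

\begin{proof}
Write $c=e^{2\pi ia_n}c_n$, where $c_n$ is a product of commutators and the $a_n\in M_m(B)_{sa}$ tend to $0$. After enlarging $m$, we can also write $c=\prod_je^{2\pi ib_j}$ with $b_j\in M_m(B)_{sa}$. Put $b=\sum_jb_j$. Computing the determinant of $c$ in $B$ in these two ways, we find $z_n\in K_0(B)$ with $\rho_B(z_n)(\tau)=\tau(b-a_n)$ for all $\tau\in\tr(B)$.

Choose an integer $l$ with $\|\rho_B(z_n)\|<l$ for all $n$. If $z_n=[p]-[q]$, then by (Z3) $q$ is equivalent to a subprojection of $p\oplus1_l$. The complement has class $z_n+l[1]$ and all its traces are less than $2l$. By (Z3) again, it is equivalent to a projection $r_n\in M_{2l}(B)$. The projection $r=(r_n)\in M_{2l}(B_\omega)$ satisfies $\hat r-l=\hat b$. So $\hat b\in\rho(K_0(B_\omega))$.
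\end{proof}

\begin{lem}\label{K1J}
Let $x\in1+M_m(J)$ be a unitary with $[x]=0$ in $K_1(B_\omega)$ and $\Delta(x)=0$. Then $[x]=0$ in $K_1(J)$.
\end{lem}

\begin{proof}
The class of $x$ is in the range of the exponential map $\partial:K_0(B^\omega)\to K_1(J)$, and $\partial[1]=0$. So $[x]=\partial[p]=[e^{2\pi ia}]$, where $p$ is a projection over $B^\omega$ and $a$ is a self-adjoint lift of $p$. After stabilization, $xe^{-2\pi ia}$ is a product of exponentials of matrices over $J$, and these have determinant zero. It follows that $\hat p=\hat a=\rho(z)$ for some $z\in K_0(B_\omega)$. By Lemma \ref{Kquot}, $[p]$ is the image of $z$. Hence $\partial[p]=0$.
\end{proof}

\begin{lem}\label{vanish}
Let $\phi,\psi:A\to B$ be unital homomorphisms which induce the same map on $\uK(A)$. Suppose that each class in $K_1(A)$ contains a unitary $u$ with $\phi(u)\psi(u)^*\in CU_\infty(B)$. Let $W\in B_\omega$ be a unitary such that $\phi'=W\phi(\cdot)W^*$ agrees with $\psi$ modulo $J$. Then there is a separable C*-subalgebra $D\subset B_\omega$, containing $\phi'(A)$ and $\psi(A)$, for which $[\phi',\psi]_*:\uK(A)\to\uK(J\cap D)$ is zero.
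\end{lem}

\begin{proof}
Consider first $\kappa=[\phi',\psi]_*:\uK(A)\to\uK(J)$. Its composition with $\uK(J)\to\uK(B_\omega)$ is $\phi'_*-\psi_*=0$. By Lemma \ref{Kquot} and the six-term exact sequences, the map $\uK(J)\to\uK(B_\omega)$ is injective on every summand other than $K_1(J)$. So only $K_1(A)$ needs attention. For $u$ as in the hypothesis, $\kappa[u]$ is the class of
$$
\phi'(u)\psi(u)^*=\big(W\phi(u)W^*\phi(u)^*\big)\big(\phi(u)\psi(u)^*\big),
$$
where $W$ acts diagonally on matrices. Both factors are trivial in $K_1(B_\omega)$. Both have determinant zero, by \ref{det} and Lemma \ref{CU}. Lemma \ref{K1J} now gives $\kappa=0$.

The group $\uK(J)$ is the inductive limit of the groups $\uK(J\cap D)$ over separable $D$, and $\uK(A)$ is countable. So the relative class already vanishes for a large enough $D$.
\end{proof}

\section{Compression lemma}

In this section $\psi:A\to B$ is a unital monomorphism. We first show that every completely positive map from $A$ into matrices over $J$ is nearly a compression of $\psi$, in a way which avoids any given finite subset of $J$.

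\begin{lem}\label{pure}
Let $\lambda$ be a pure state of $A$ and $e\in J$ a positive contraction. For any finite sets $\cF\subset A$ and $X\subset J$ and any $\ep>0$, there is $t\in J$ with
$$
\|t^*\psi(a)t-\lambda(a)e\|<\ep\quad(a\in\cF)\qquad\text{and}\qquad\|xt\|<\ep\quad(x\in X).
$$
\end{lem}

\begin{proof}
Let $0<\eta<1$. Pure states can be excised \cite[Proposition 2.2]{AAP}: there is $d\in A_+$ with $\|d\|=1$ and $\|dad-\lambda(a)d^2\|<\eta$ for $a\in\cF$. Put
$$
c=1-\psi(d)+\sum_{x\in X}x^*x .
$$
Modulo $J$, the element $(\eta-c)_+$ equals $\psi((d-1+\eta)_+)$, which is a nonzero positive element of the simple algebra $B$. So there is $\gamma>0$ with $\tau((\eta-c)_+)\ge2\gamma$ for all $\tau\in\tr_\omega$.

Lift $c$ to positive elements $c_n$, and $e$ to positive contractions $e_n$. For all $n$ in some set belonging to $\omega$, and all $\tau\in\tr(B)$,
$$
d_\tau((e_n-\eta)_+)\le\tau(e_n)/\eta<\gamma<\tau((\eta-c_n)_+)\le d_\tau((\eta-c_n)_+).
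$$
For these $n$, (Z3) gives $t_n\in B$ such that $t_n^*t_n=(e_n-2\eta)_+$ and $t_nt_n^*$ lies in the hereditary subalgebra generated by $(\eta-c_n)_+$. Thus $t=(t_n)$ is a contraction in $J$ with $\|t^*t-e\|\le2\eta$ and $t^*ct\le\eta$. The last inequality gives $\|xt\|\le\sqrt\eta$ for $x\in X$, and $\|t-\psi(d)t\|\le\sqrt\eta$. Hence, for $a\in\cF$,
$$
t^*\psi(a)t\approx t^*\psi(dad)t\approx\lambda(a)\,t^*\psi(d)^2t\approx\lambda(a)e ,
$$
with total error at most $\eta+\|a\|(4\sqrt\eta+2\eta)$. Take $\eta$ small.
\end{proof}

\begin{lem}\label{cp}
Let $\sigma:A\to M_m(J)$ be completely positive. For any finite sets $\cF\subset A$ and $X\subset J$ and any $\ep>0$, there is a row $V\in M_{1,m}(J)$ with
$$
\|V^*\psi(a)V-\sigma(a)\|<\ep\quad(a\in\cF)\qquad\text{and}\qquad\|xV\|<\ep\quad(x\in X).
$$
\end{lem}

\begin{proof}
The set of maps $\sigma$ for which the conclusion holds is closed in the point-norm topology. It is also closed under sums. Indeed, choose $V_1$ for $\sigma_1$, and then choose $V_2$ for $\sigma_2$ after adding to $X$ the entries of $V_1^*\psi(a)$ for $a\in\cF\cup\cF^*$. The cross terms are then small, so $V_1+V_2$ serves for $\sigma_1+\sigma_2$.

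The set contains every map of the form
\begin{equation}\label{elem}
\sigma(a)=\sum_{i,j=1}^k\lambda(c_i^*ac_j)\,r_i^*r_j,
\end{equation}
where $\lambda$ is a pure state, $c_i\in A$ and $r_i\in M_{1,m}(J)$. To see this, choose a positive contraction $e\in J$ with $er_i\approx r_i$ for all $i$. Apply Lemma \ref{pure} to the elements $c_i^*ac_j$ $(a\in\cF)$ and $x\psi(c_i)$ $(x\in X)$, and take $V=\sum_i\psi(c_i)tr_i$.

It remains to approximate $\sigma$ by sums of maps \eqref{elem}. As $A$ is amenable, we may assume that $\sigma=\beta\circ\alpha$ with $\alpha:A\to M_k$ and $\beta:M_k\to M_m(J)$ completely positive. Write the positive matrix $[\beta(e_{ij})]\in M_{km}(J)$ as $R^*R$. The rows of $R$ give $r_{li}\in M_{1,m}(J)$ with $\beta(e_{ij})=\sum_lr_{li}^*r_{lj}$.

The map $\alpha$ corresponds to the positive functional $a\otimes e_{ij}\mapsto\alpha(a)_{ij}$ on $M_k(A)$. By the Krein--Milman theorem, we may assume that this functional is a pure state. Then $\alpha(a)_{ij}=\langle\pi(a)\xi_j,\xi_i\rangle$ for an irreducible representation $\pi$ of $A$. Fix a unit vector $\xi$, with vector state $\lambda$. By Kadison's transitivity theorem, $\xi_i=\pi(c_i)\xi$ for some $c_i\in A$. So $\alpha(a)_{ij}=\lambda(c_i^*ac_j)$, and $\beta\circ\alpha$ is a sum over $l$ of maps \eqref{elem}.
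\end{proof}

\begin{lem}\label{compress}
Let $\phi:A\to B_\omega$ be a unital homomorphism which agrees with $\psi$ modulo $J$. Let $D\subset B_\omega$ be a separable C*-subalgebra containing $\phi(A)$ and $\psi(A)$, and put $I=J\cap D$. Let $\cF$ be a finite subset of the unit ball of $A$ containing $1$, and let $0<\ep<1$. Suppose that a homomorphism $\theta:A\to M(I\otimes\cK)$ and a unitary $u\in1+\cK(I\oplus\ell^2(I))$ satisfy \eqref{su}. Then there is a unitary $U\in B_\omega$ with
$$
\|U\phi(a)-\psi(a)U\|<3\ep\quad\text{for all }a\in\cF .
$$
\end{lem}

\begin{proof}
Represent $B_\omega$ faithfully and unitally on a Hilbert space $\cH$. Then $I\otimes\cK$ acts on $\cH^\infty=\cH\otimes\ell^2$. So does its multiplier algebra, acting as zero off the essential subspace. On $\cH\oplus\cH^\infty$, put
$$
\Phi=\phi\oplus\theta,\qquad\Psi=\psi\oplus\theta,\qquad Q=\Phi(1)=\Psi(1),\qquad y=u-1 .
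$$
The element
\begin{equation}\label{defect}
u\Phi(a)-\Psi(a)u=\big((\phi(a)-\psi(a))\oplus0\big)+y\Phi(a)-\Psi(a)y
\end{equation}
is a matrix over $I$, so it has the same norm here as in \eqref{su}. Below, $\approx$ means that the difference tends to $0$ in norm as $n\to\infty$.

Choose an approximate unit $(e_n)$ of $I$ which is quasicentral in $D$, and an approximate unit $(g_n)$ of $I\otimes\cK$ which is quasicentral for $\theta(A)$ \cite{Arv}. These can be taken in the convex hull of any given approximate unit, so we may assume that $g_n\in M_{m_n}(I)$. Apply Lemma \ref{cp} to the maps $a\mapsto g_n\theta(a)g_n$. Since $A$ is separable, we obtain a bounded sequence of rows $V_n\in M_{1,m_n}(J)$ such that, for all $a\in A$,
\begin{equation}\label{Vn}
V_n^*\psi(a)V_n\approx g_n\theta(a)g_n,\qquad e_nV_n\approx0,\qquad\phi(a)V_n\approx\psi(a)V_n .
\end{equation}
Regard $V_n$ as an operator from $\cH^\infty$ to $\cH$. The expansion of $|\psi(a)V_n-V_n\theta(a)|^2$ has four terms, with signs $+,-,-,+$, and each of them is $\approx g_n^2\theta(a^*a)$. Hence $\psi(a)V_n\approx V_n\theta(a)$.

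Consider the finite row $S_n=(e_n,\ V_n):\cH\oplus\cH^\infty\to\cH$. By what we have just shown and \eqref{Vn},
\begin{equation}\label{inter}
\phi(a)S_n\approx S_n\Phi(a),\qquad\psi(a)S_n\approx S_n\Psi(a)\qquad(a\in A).
\end{equation}
In particular $S_n\approx S_nQ$. Moreover $S_n^*S_n\approx e_n^2\oplus g_n\theta(1)g_n$, so
\begin{equation}\label{isom}
\limsup_n\|S_n\|\le1,\qquad S_n^*S_ny\approx Qy,\qquad S_n^*S_ny^*\approx Qy^* .
\end{equation}
Define
$$
U_n=1+S_nyS_n^*\in B_\omega .
$$
We have $\phi(a)-\psi(a)\approx e_n(\phi(a)-\psi(a))e_n=S_n((\phi(a)-\psi(a))\oplus0)S_n^*$. Together with \eqref{inter} and \eqref{defect}, this gives
$$
U_n\phi(a)-\psi(a)U_n\approx S_n\big(u\Phi(a)-\Psi(a)u\big)S_n^* .
$$
So $\|U_n\phi(a)-\psi(a)U_n\|<\ep$ for $a\in\cF$ and large $n$.

Finally, $U_n$ is almost unitary. Since $y+y^*=-y^*y$, \eqref{isom} and $S_n\approx S_nQ$ give
$$
1-U_n^*U_n\approx S_nQy^*(1-Q)yQS_n^* .
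$$
Now $(1-Q)yQ=(1-Q)(uQ-Qu)$ has norm less than $\ep$, by \eqref{su} with $a=1$. Hence $\|1-U_n^*U_n\|<\ep$ for large $n$. The same argument with $y^*$ in place of $y$ gives $\|1-U_nU_n^*\|<\ep$. For large $n$, then, $U_n$ is invertible and lies within $\ep$ of the unitary $U=U_n|U_n|^{-1}$, which has the required property.
\end{proof}

\section{Approximate unitary equivalence}

\begin{thm}\label{main}
Let $A$ be a unital separable amenable C*-algebra satisfying the UCT, let $B\in\cB$, and let $\phi,\psi:A\to B$ be unital monomorphisms. There are unitaries $w_n\in B$ with $w_n\phi(a)w_n^*\to\psi(a)$ for all $a\in A$ if and only if
\begin{equation}\label{inv}
[\phi]=[\psi]\ \text{in}\ KL(A,B),\qquad\phi_\sharp=\psi_\sharp\qquad\text{and}\qquad\phi^\ddag=\psi^\ddag .
\end{equation}
If $A$ is $\cZ$-stable, the last condition may be replaced by equality of the induced maps $U(A)/CU(A)\to U(B)/CU(B)$.
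\end{thm}

\begin{proof}
Approximately unitarily equivalent maps agree on total $K$-theory and on traces. Also, for each unitary $u\in M_m(A)$, the element $\phi(u)\psi(u)^*$ is the limit of the commutators $\phi(u)w_n\phi(u)^*w_n^*$. So the conditions are necessary.

Conversely, assume \eqref{inv}. Then each class in $K_1(A)$ contains a unitary $u$ with $\phi(u)\psi(u)^*\in CU_\infty(B)$. This is also true under the alternative hypothesis, because $U(A)\to K_1(A)$ is onto when $A$ is $\cZ$-stable (\cite{Jiang}; see also \cite[Theorem 3.5]{Hua}).

Corollary \ref{modJ} gives a unitary $W\in B_\omega$ such that $\phi'=W\phi(\cdot)W^*$ agrees with $\psi$ modulo $J$. Lemma \ref{vanish} gives a separable $D$ for which $[\phi',\psi]_*:\uK(A)\to\uK(J\cap D)$ vanishes. Let $\cF\ni1$ be a finite subset of the unit ball of $A$, and let $0<\ep<1$. By Theorem \ref{stable} and Lemma \ref{compress}, there is a unitary $U\in B_\omega$ with
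$$
\|UW\phi(a)W^*U^*-\psi(a)\|<3\ep\quad\text{for all }a\in\cF .
$$
Lift $UW$ to a sequence of unitaries in $B$. Some term of the sequence satisfies the same inequalities. As $A$ is separable, this completes the proof.
\end{proof}

To obtain the theorem of Lin and Niu, we only have to check that their algebras satisfy our hypotheses. Both checks are routine, and we include them for completeness.

Recall that a unital simple C*-algebra $C$ has \emph{tracial rank at most one} if the following holds for every finite $\mathcal G\subset C$, every $\ep>0$ and every nonzero $c\in C_+$. There is a nonzero subalgebra $E\cong\bigoplus_iM_{r_i}(C(X_i))$, with the $X_i$ finite CW complexes of dimension at most one, whose unit $p$ satisfies $\|[p,x]\|<\ep$ and $\mathrm{dist}(pxp,E)<\ep$ for $x\in\mathcal G$, and such that $1-p$ is equivalent to a projection in $\overline{cCc}$. We call a unital C*-algebra $A$ \emph{rationally AH} if its tensor product with each UHF-algebra of infinite type is an AH-algebra. Every unital AH-algebra has this property.

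\begin{lem}\label{hyp}
\begin{enumerate}
\item A unital rationally AH algebra $A$ is separable and amenable and satisfies the UCT.
\item Let $B$ be unital, separable, simple and $\cZ$-stable. If $B\otimes M_{\mathfrak p}$ has tracial rank at most one for some UHF-algebra $M_{\mathfrak p}$ of infinite type, then $B\in\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) AH-algebras have these three properties. The first two pass to $A$, which is the range of a conditional expectation on $A\otimes M_{2^\infty}$. Let $Z$ be the algebra of continuous paths in $M_{2^\infty}\otimes M_{3^\infty}$ which start in the first factor and end in the second. The extension
$$
0\to C_0(0,1)\otimes A\otimes M_{6^\infty}\to A\otimes Z\to(A\otimes M_{2^\infty})\oplus(A\otimes M_{3^\infty})\to0
$$
shows that $A\otimes Z$ satisfies the UCT \cite{RS}. The same extension for $A=\mathbb C$ shows that $Z$ satisfies the UCT, with $K_0(Z)=\Z[1_Z]$ and $K_1(Z)=0$. So $Z$ is $KK$-equivalent to $\mathbb C$, and $A$ is $KK$-equivalent to $A\otimes Z$.

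(2) Put $C=B\otimes M_{\mathfrak p}$, and take $E$ and $p$ as in the definition. Extend a tracial state of $E$ to a state of $pCp$, and compose with $x\mapsto pxp$. The result is almost tracial on $\mathcal G$. A weak* limit of such states is a tracial state, so $\tr(B)\neq\emptyset$.

A normalized $2$-quasitrace $\sigma$ on $B$ extends to matrices and is $1$-Lipschitz on self-adjoint elements \cite[Section II]{BH}. Hence it extends to $C$. Let $x,y\in C$ be positive contractions. Apply the definition to $\mathcal G=\{x,y\}$ and a nonzero projection $c\in1\otimes M_{\mathfrak p}$ with $\sigma(c)<\ep$. Up to $O(\ep)$, each of $x$ and $y$ is the orthogonal sum of a positive element of $E$ and a positive contraction below $1-p$. Now $\sigma$ is linear on the exact algebra $E$ \cite{Haa}, and $\sigma(1-p)<\ep$. So $\sigma(x+y)-\sigma(x)-\sigma(y)=O(\ep)$. As $\ep$ is arbitrary, $\sigma$ is a trace.
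\end{proof}

\begin{cor}[Lin and Niu \cite{LN}]\label{LNthm}
Let $B$ be a unital separable simple $\cZ$-stable C*-algebra whose tensor product with some UHF-algebra of infinite type has tracial rank at most one. Let $A$ be a unital rationally AH algebra, not necessarily simple, or any unital separable amenable C*-algebra satisfying the UCT. Then unital monomorphisms $\phi,\psi:A\to B$ are approximately unitarily equivalent if and only if \eqref{inv} holds. When $A$ is $\cZ$-stable, $\phi^\ddag$ and $\psi^\ddag$ may be taken as maps $U(A)/CU(A)\to U(B)/CU(B)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{hyp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. 44 (1977), 329--355.

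\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on C*-algebras}, J. Funct. Anal. 45 (1982), 297--340.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of C*-algebras and $K$-homology}, Ann. of Math. 105 (1977), 265--324.

\bibitem{TC} J. R. Carri\'on, J. Castillejos, S. Evington, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Tracially complete C*-algebras}, arXiv:2310.20594.

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying *-homomorphisms I: Unital simple nuclear C*-algebras}, arXiv:2307.06480.

\bibitem{CETW} J. Castillejos, S. Evington, A. Tikuisis and S. White, \emph{Classifying maps into uniform tracial sequence algebras}, M\"unster J. Math. 14 (2021), 265--281.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple C*-algebras}, Invent. Math. 224 (2021), 245--290.

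\bibitem{CGNN} A. Ciuperca, T. Giordano, P. W. Ng and Z. Niu, \emph{Amenability and uniqueness}, Adv. Math. 240 (2013), 325--345.

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{Dad} M. Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. 228 (2005), 394--418.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory 23 (2001), 305--322.

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. 84 (1996), 355--377.

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. 198 (2001), 385--409.

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, \emph{Classification of reduced free products of nuclear C*-algebras}, arXiv:2610.36459.

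\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{Homomorphisms into simple $\cZ$-stable C*-algebras, II}, J. Noncommut. Geom. 17 (2023), 835--898.

\bibitem{Haa} U. Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014), 67--92.

\bibitem{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984), 241--260.

\bibitem{Hua} S. Hua, \emph{$K$-stability of $\cZ$-stable C*-algebras}, arXiv:2406.11084.

\bibitem{HW} S. Hua and S. White, \emph{Uniqueness for embeddings of nuclear C*-algebras into type II$_1$ factors}, arXiv:2601.08779.

\bibitem{Jiang} X. Jiang, \emph{Nonstable $K$-theory for $\cZ$-stable C*-algebras}, arXiv:math/9707228.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless C*-algebra}, Amer. J. Math. 121 (1999), 359--413.

\bibitem{Lin02} H. Lin, \emph{Stable approximate unitary equivalence of homomorphisms}, J. Operator Theory 47 (2002), 343--378.

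\bibitem{LinAH} H. Lin, \emph{Homomorphisms from AH-algebras}, arXiv:1102.4631.

\bibitem{LN} H. Lin and Z. Niu, \emph{Homomorphisms into simple $\cZ$-stable C*-algebras}, J. Operator Theory 71 (2014), 517--569; arXiv:1003.1760.

\bibitem{Matui} H. Matui, \emph{Classification of homomorphisms into simple $\cZ$-stable C*-algebras}, J. Funct. Anal. 260 (2011), 797--831.

\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\cZ$-absorption of nuclear C*-algebras}, Acta Math. 209 (2012), 179--196.

\bibitem{R92} M. R{\o}rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992), 255--269.

\bibitem{R04} M. R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing C*-algebras}, Internat. J. Math. 15 (2004), 1065--1084.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.

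\bibitem{Sch} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020), 309--352.

\bibitem{Sz} G. Szab\'o, \emph{The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem{Winter} W. Winter, \emph{Localizing the Elliott conjecture at strongly self-absorbing C*-algebras}, J. Reine Angew. Math. 692 (2014), 193--231.

\end{thebibliography}

\end{document}
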